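\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\NP}{\mathcal{NP}}

\begin{document}

\title{The Large Angle Crossing Drawing Problem\\ is NP-Hard for Every Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An edge crossing does little harm to the readability of a drawing if its angle is large, even if it is not a right angle. Deciding whether a graph has a straight-line drawing with all crossing angles at least $\alpha$ is known to be $\NP$-hard for $\alpha=90^\circ$, but the complexity has been open for fixed smaller angles. We prove that the problem is $\NP$-hard for every $0^\circ<\alpha<90^\circ$. In fact, for some constant $\delta>0$, it is $\NP$-hard to distinguish $n$-vertex graphs that can be drawn with all crossing angles arbitrarily close to $90^\circ$ from those in which every straight-line drawing has $n^{\delta}$ pairwise crossing edges. Thus, the crossing resolution of a graph is hard to approximate within a polynomial factor.
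\\~\\Date \emph{}
\end{abstract}

\section{Introduction}
\label{sec:introduction}

When crossings cannot be avoided in a drawing, one tries to make them easy to read. The experiments of Huang et al.~\cite{HHE08} suggest that a crossing angle of about $70$ degrees is enough for this purpose. A straight-line drawing in which every crossing angle is at least $\alpha$ is called an \emph{$\alpha$ angle crossing drawing}, or \emph{$\alpha$AC drawing}~\cite{DGMW11}. For $\alpha=\pi/2$, these are the \emph{RAC drawings}~\cite{DEL11}. The \emph{crossing resolution} of a graph is the supremum of the values $\alpha\le\pi/2$ for which it has an $\alpha$AC drawing.

Argyriou, Bekos and Symvonis~\cite{ABS12} proved that the straight-line RAC drawing problem is $\NP$-hard. Their proof depends on exact perpendicularity, which the experiments do not call for. One could therefore hope that the problem becomes tractable for $70$ degrees, or at least for very small angles. Bekos et al.~\cite{BFG18} point out that the complexity is unsettled below $90$ degrees.

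In this work, we show that the $\alpha$AC drawing problem is $\NP$-hard for every fixed $\alpha\in(0,\pi/2)$. One reduction handles all angles. It produces an $n$-vertex graph whose crossing resolution is either $\pi/2$ or at most $\pi/n^{\delta}$, where $\delta>0$ is an absolute constant.

\subsection{Related Work}
\label{sec:related-work}

Didimo et al.~\cite{DEL11} introduced RAC drawings and bounded the number of edges of a straight-line one by $4n-10$. Dujmovi\'c et al.~\cite{DGMW11} gave density bounds for $\alpha$AC drawings. Di Giacomo et al.~\cite{DDLM11} showed that the crossing resolution of $K_n$ is $\Theta(1/n)$. Schaefer~\cite{S23} strengthened the result of~\cite{ABS12} to completeness for $\exists\mathbb{R}$, the existential theory of the reals. His hardness result tolerates a deviation from the right angle that is doubly exponentially small in the size of the graph. To our knowledge, this is the closest earlier result, and no hardness of approximation was known for crossing resolution. Bekos et al.~\cite{BFG18} and Demel et al.~\cite{DDM18} proposed heuristics. Aichholzer et al.~\cite{AKO19} proved $\NP$-hardness at $60$ degrees for the total angular resolution, which also restricts the angles between adjacent edges.

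A related parameter is the \emph{geometric thickness}~\cite{DEH00}, i.e., the least number of crossing-free layers into which a straight-line drawing of the graph can be split. Durocher et al.~\cite{DGM16} showed that testing for two layers is $\NP$-hard. F\"orster et al.~\cite{FKM23} proved $\exists\mathbb{R}$-completeness for multigraphs and at least $30$ layers. Eppstein~\cite{E04} used Ramsey theory to show that the incidence graphs between the elements and the triples of a set have unbounded geometric thickness. He also asked about the approximability of this parameter. Our reduction gives a gap of $2$ versus $n^\delta$ layers on $3$-degenerate graphs. No such gap is possible on $2$-degenerate graphs, which need at most four layers by a result of Jain et al.~\cite{JRRS23}.

From~\cite{ABS12} we take the aim of finding a gadget whose drawings are severely restricted. Like that paper, we glue instances of it together, read truth values off the drawing, and encode a clause by a vertex that can accommodate only two false literals. Without perpendicularity, we cannot control a single instance of a gadget. We therefore take many interlocking copies of the whole construction and show that some of them behave rigidly. The way the copies interlock, and the use of Ramsey theory to analyze them, extend the construction of Eppstein~\cite{E04}. We also borrow the long code of Bellare et al.~\cite{BGS98}, and the idea of Brass et al.~\cite{BCD07} of drawing two paths simultaneously by giving one coordinate axis to each.

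Section~\ref{sec:preliminaries} fixes notation and lists the known results that we use. Section~\ref{sec:class} introduces our class of graphs and establishes its rigidity. Section~\ref{sec:np} contains the reduction, and Section~\ref{sec:conclusions} the questions that remain.

\section{Preliminaries}
\label{sec:preliminaries}

All graphs are simple and all drawings are straight-line. Vertices are distinct points, and no edge contains a vertex in its interior. Two edges \emph{cross} if their interiors meet. A \emph{$k$-layering} of a drawing assigns one of $k$ layers to each edge, so that crossing edges are in different layers. A small perturbation of the vertices does not change which edges cross. Hence, when studying layerings, we may assume \emph{general position}, i.e., that no three vertices are collinear.

A line \emph{separates} two point sets if they lie in opposite open half-planes. It is \emph{generic} if it contains no vertex and is not parallel to a line through two vertices. A line that separates two finite sets can be perturbed to a generic one that still does. A \emph{change} in a circular sequence is a pair of consecutive entries that differ.

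\begin{property}
\label{prp:angle}
If a drawing has $k\ge2$ pairwise crossing edges, then two of them cross at an angle of at most $\pi/k$, and every layering has at least $k$ layers.
\end{property}

Let $[N]=\{1,\dots,N\}$. A \emph{box} is a set $B=B_1\times\dots\times B_d\subseteq[N]^d$. It is an \emph{$s$-box} if $|B_c|=s$ for all $c\in[d]$. We write $I_c$ for the $c$-th coordinate of $I\in B$. Coordinate $c$ \emph{leads} a function $f:B\to\mathbb{R}$ if there is a sign $\sigma\in\{-1,1\}$ such that $I_c<J_c$ implies $\sigma f(I)<\sigma f(J)$ for all $I,J\in B$.

\begin{property}[Product Ramsey theorem~\cite{GRS90}]
\label{prp:ramsey}
For all $d,r,k,s$ there is an $S$ such that, whenever the $r$-boxes contained in an $S$-box are colored with $k$ colors, it contains an $s$-box all of whose $r$-boxes have the same color.
\end{property}

For $r=1$, this is a statement about colorings of the points of a box.

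\begin{property}[Fishburn and Graham~\cite{FG93}]
\label{prp:lex}
For all $d,s$ there is an $S$ such that every injective real function on an $S$-box has a leading coordinate on some $s$-box contained in it.
\end{property}

\begin{property}[Erd\H{o}s~\cite{E64}]
\label{prp:erdos}
For all $d,S$ there are $\eta>0$ and $N_0$ such that, for $N\ge N_0$, every subset of $[N]^d$ with at least $N^{d-\eta}$ elements contains an $S$-box.
\end{property}

\begin{property}[Fox and Pach~\cite{FP12}]
\label{prp:foxpach}
There is a constant $\gamma\ge1$ such that, for $2\le k\le M$, the intersection graph of $M$ non-overlapping segments, no $k$ of which pairwise intersect, has chromatic number at most $(\gamma\log M/\log k)^{\gamma\log k}$. Logarithms are binary.
\end{property}

\begin{property}[PCP theorem~\cite{ALMSS98} and parallel repetition~\cite{R98}]
\label{prp:pcp}
There is a finite set $\Sigma$ for which the following is $\NP$-hard. Given a system of constraints, each on two distinct variables with values in $\Sigma$, distinguish the case where the system is satisfiable from the case where every assignment satisfies less than a $1/16$ fraction of the constraints.
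\end{property}

\section{A Class of Graphs with Rigid Layered Drawings}
\label{sec:class}

Fix a dimension $d$. A \emph{template} is a graph $T$ whose vertices are divided into \emph{inner vertices} and \emph{terminals}. No two terminals are adjacent, and each terminal has a \emph{label} in $[d]$. The graph $T[N]$ is defined as follows.
\begin{itemize}
\item An inner vertex $v$ yields $N^d$ vertices $v_I$, one for each $I\in[N]^d$.
\item A terminal $p$ with label $c$ yields only $N$ vertices $(p,1),\dots,(p,N)$. We write $p_I=(p,I_c)$.
\item An edge $e=(u,v)$ yields the $N^d$ distinct edges $e_I=(u_I,v_I)$.
\end{itemize}
Thus, $T[N]$ consists of $N^d$ copies of $T$ glued at their terminals. We also call its vertices inner or terminal, according to their origin.

Throughout this section, $T[N]$ is drawn in general position. An edge $e$ of $T$ is \emph{plane} on a box $B$ if no two of the edges $e_I$, $I\in B$, cross. Two such edges can then meet only at a common endpoint. A vertex $v$ of $T$ is \emph{$c$-separated} on $B$ if, for every $i\in B_c$ other than the largest, some line separates
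\[
\{v_I: I\in B,\ I_c\le i\}\quad\text{from}\quad\{v_I: I\in B,\ I_c>i\}.
\]
Being plane, being $c$-separated and being led by $c$ are inherited by sub-boxes.

To \emph{shrink} a box is to replace it by a sub-box, which keeps the same name. Each shrinking step below delivers a box of any prescribed size, provided that it starts from a large enough one. The required sizes never depend on $N$ or on the drawing. We will use the following step several times. If a real function $f$ takes distinct values on the distinct points of $\{v_I:I\in B\}$, then we can shrink $B$ so that some coordinate leads $I\mapsto f(v_I)$. For an inner vertex, this is Property~\ref{prp:lex}. For a terminal, it is the one-dimensional case of that property, applied to the coordinate given by its label.

\begin{lemma}
\label{lem:two}
On a $2$-box, no vertex of $T$ is separated in three distinct coordinates, and no terminal is separated in a coordinate other than its label.
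\end{lemma}

\begin{proof}
In the first case, the points $v_I$ would realize all eight combinations of sides of three lines. However, three lines divide the plane into at most seven regions. In the second case, the two sets to be separated are equal. \qed
\end{proof}

\begin{lemma}
\label{lem:transversal}
For every $s$ there is an $S$ with the following property. Let $e=(u,v)$ be plane on an $S$-box $B$, and let a generic line $\ell$ separate $\{u_I:I\in B\}$ from $\{v_I:I\in B\}$. Let $\xi_I$ be the point where $e_I$ meets $\ell$. Then $B$ contains an $s$-box on which, for some $c$, coordinate $c$ leads the position of $\xi_I$ along $\ell$, and both $u$ and $v$ are $c$-separated.
\end{lemma}

\begin{proof}
The points $\xi_I$ are distinct, because $e$ is plane. Shrink $B$ so that a coordinate $c$ leads their position along $\ell$, and a coordinate $c'$ leads the distance of $v_I$ from $\ell$. We first make $v$ $c$-separated.
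\begin{description}
\item[Case i:] \emph{$c'=c$.} Lines parallel to $\ell$ show that $v$ is $c$-separated.

\item[Case ii:] \emph{$c'\ne c$.} Let $j$ be the value in $B_{c'}$ for which the distances are largest. Obtain $B'$ from $B$ by deleting $j$ from $B_{c'}$ and every second value from $B_c$. Let $i<i'$ be consecutive in $B'_c$, and choose $K\in B$ with $i<K_c<i'$ and $K_{c'}=j$. Let $L$ be the line through $e_K$.

Consider the closed strip between $\ell$ and its parallel through $v_K$. Inside it, $L$ coincides with the segment $v_K\xi_K$. For $I\in B'$, vertex $v_I$ is closer to $\ell$ than $v_K$ is. So the segment $v_I\xi_I$ lies in the strip and, since $e$ is plane, avoids $v_K\xi_K$. Hence, $v_I$ and $\xi_I$ are strictly on the same side of $L$. The points $\xi_I$ with $I_c\le i$ and those with $I_c\ge i'$ lie on opposite sides of $\xi_K$ along $\ell$. Therefore, $L$ separates the corresponding vertices $v_I$, and $v$ is $c$-separated on $B'$.
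\end{description}
In the resulting box, $c$ still leads the position of $\xi_I$. We repeat the argument with the distances of the vertices $u_I$ from $\ell$. \qed
\end{proof}

\begin{lemma}
\label{lem:edge}
For every $s$ there is an $S$ such that, if $e=(u,v)$ is plane on an $S$-box $B$, then $B$ contains an $s$-box on which $u$ and $v$ are both $c$-separated, for some $c$.
\end{lemma}

\begin{proof}
Choose the axes so that all vertices have distinct abscissas $x(\cdot)$. By Property~\ref{prp:ramsey}, after shrinking and possibly exchanging $u$ and $v$, we have $x(u_I)<x(v_I)$ for all $I\in B$. Shrink further, so that a coordinate $a$ leads $x(u_I)$ and a coordinate $b$ leads $x(v_I)$.

If $a=b$, vertical lines show that both vertices are $a$-separated. Otherwise, choose $K\in B$ so that $K_a$ is the value for which the $x(u_I)$ are largest, and $K_b$ is the value for which the $x(v_I)$ are smallest. Delete $K_a$ from $B_a$ and $K_b$ from $B_b$. All remaining $I,J$ satisfy
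\[
x(u_I)<x(u_K)<x(v_K)<x(v_J).
\]
Thus, Lemma~\ref{lem:transversal} applies with a vertical line. \qed
\end{proof}

Next, we show that the coordinate given by Lemma~\ref{lem:edge} restricts the direction of an edge. Fix two coordinates $a\ne b$. The \emph{center} $O$ of a $3$-box $D$ has the middle value in every coordinate. For $\sigma,\tau\in\{-,+\}$, the \emph{corner} $O^{\sigma\tau}$ is obtained from $O$ by replacing $O_a$ with the smallest or largest value of $D_a$, according to $\sigma$, and $O_b$ with the smallest or largest value of $D_b$, according to $\tau$.

\begin{lemma}
\label{lem:exit}
There is an $S$ with the following property. Let $a,b,c$ be distinct, and let $e=(u,v)$ be plane on an $S$-box $B$. Suppose that, on $B$, vertex $v$ is $a$- and $b$-separated, and $u$ is $a$- and $c$-separated. Then $B$ contains a $3$-box with center $O$ such that, for some $\tau\in\{-,+\}$, edge $e_O$ meets the segment between $v_{O^{-\tau}}$ and $v_{O^{+\tau}}$.
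\end{lemma}

\begin{proof}
By Lemma~\ref{lem:two}, $u$ and $v$ are inner vertices. We first find a line to which Lemma~\ref{lem:transversal} applies. Take $S$ even, and split $B$ into a lower and an upper half along coordinate $b$. Let $\ell$ be a generic line that separates the vertices $v_I$ of the two halves. For $I$ in the lower half, let $I'$ be the point of the upper half obtained by moving $I_b$ up by $S/2$ places in $B_b$. By Property~\ref{prp:ramsey}, we can shrink the lower half so that all $u_I$ lie on one side of $\ell$, and all $u_{I'}$ lie on one side of $\ell$.

These two sides are the same. Otherwise, $u$ would be $b$-separated on a $2$-box with $b$-values $I_b$ and $I'_b$, contrary to Lemma~\ref{lem:two}. Since $v_I$ and $v_{I'}$ are on opposite sides, $\ell$ separates the copies of $u$ from those of $v$, either on the shrunken lower half or on its image in the upper half. Apply Lemma~\ref{lem:transversal} to that box. By Lemma~\ref{lem:two}, the resulting coordinate belongs to $\{a,b\}\cap\{a,c\}$. We thus obtain a $6$-box $B'$ on which $a$ leads the position of the points $\xi_I=e_I\cap\ell$.

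Let $j_1<j_2<j_3<j_4$ be consecutive in $B'_b$. Take a line $\ell'$ that avoids all $\xi_I$ and separates, on $B'$, the $v_I$ with $I_b\le j_2$ from those with $I_b\ge j_3$. It meets $\ell$ in at most one point. So we can let $D_a$ consist of either the first three or the last three values of $B'_a$, in such a way that all $\xi_I$ with $I\in B'$ and $I_a\in D_a$ lie in one open half-plane $H'$ of $\ell'$. If $H'$ contains the $v_I$ with $I_b\ge j_3$, set $D_b=\{j_1,j_2,j_3\}$ and $\tau=+$. Otherwise, set $D_b=\{j_2,j_3,j_4\}$ and $\tau=-$. Complete $D_a$ and $D_b$ to a $3$-box $D\subseteq B'$ with center $O$, and write $J=O^{-\tau}$ and $K=O^{+\tau}$.

Let $H$ be the closed half-plane of $\ell$ that contains the $v_I$, $I\in B'$. The convex set $W=H\cap H'$ contains $v_J$, $v_K$, $\xi_J$, $\xi_O$ and $\xi_K$, but not $v_O$. Let $L$ be the line through $e_O$. Since $L\cap H$ is the ray from $\xi_O$ through $v_O$, the set $L\cap W$ is contained in the segment $v_O\xi_O$. The segments $v_J\xi_J$ and $v_K\xi_K$ lie in $W$ and avoid $e_O$, so they avoid $L$. Point $\xi_O$ lies strictly between $\xi_J$ and $\xi_K$ on $\ell$. Hence, $v_J$ and $v_K$ are on opposite sides of $L$. The segment $v_Jv_K$ therefore meets $L$ in a point of $W$, and this point belongs to $e_O$. \qed
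\end{proof}

We can now define our gadget. For distinct coordinates $a,b,c$, an \emph{$(a,b,c)$-star} is the following template. An inner vertex $h$, the \emph{hub}, is adjacent to a terminal $p$ with label $a$ and to a terminal $q$ with label $b$. It is also adjacent to inner vertices $u_1,\dots,u_m$, through edges called \emph{spokes}. Each $u_i$ is adjacent to its own terminal $t_i$ with label $c$.

\begin{theorem}
\label{thm:rigid}
For all $d$ and $\kappa$ there is an $S$ with the following property. Let $T$ be a template with at most $\kappa$ edges, in which some disjoint stars are given as subgraphs. Let $T[N]$ be drawn in general position, so that every edge of $T$ is plane on an $S$-box $B$. Then there are a labeling $\lambda:E(T)\to[d]$ and a point $O\in B$ such that:
\begin{enumerate}[(i)]
\item every edge at a terminal has the label of that terminal;
\item the edges at any vertex have at most two distinct labels;
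\item for each given star with hub $h$, the labels of its spokes, listed in the circular order of their copies around $h_O$, have at most four changes.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:edge} to the edges of $T$, one after the other. After these shrinking steps, each edge $e$ has a label $\lambda(e)$ such that both of its endpoints are $\lambda(e)$-separated on $B$. Lemma~\ref{lem:two} gives (i) and (ii).

Consider a spoke $(h,u)$ of an $(a,b,c)$-star. By (i) and (ii), its label is $a$ or $b$. If it is $a$, the hypotheses of Lemma~\ref{lem:exit} hold with $v=h$. If it is $b$, they hold with $a$ and $b$ exchanged. Call a $3$-box \emph{good} for the spoke if it satisfies the corresponding conclusion. Color each $3$-box by the set of spokes for which it is good. By Property~\ref{prp:ramsey}, we can shrink $B$ so that all its $3$-boxes have the same color, while it remains large enough for Lemma~\ref{lem:exit}. That lemma shows that the common color contains every spoke. Fix one such $3$-box $D$, and let $O$ be its center.

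Let $h$ be the hub of an $(a,b,c)$-star. As $h$ is $a$-separated on $D$, there are affine functions $f_1,f_2$ on the plane whose signs at $h_I$, for the three values of $I_a$ in increasing order, are $(-,-,+)$ and $(-,+,+)$, respectively. Some positive combination $f$ of them vanishes at $h_O$, and $f$ has sign $\sigma$ at $h_{O^{\sigma\tau}}$. Likewise, some affine function $g$ vanishes at $h_O$ and has sign $\tau$ at $h_{O^{\sigma\tau}}$. So, in the affine coordinate system $(f,g)$ with origin $h_O$, the four corner copies of $h$ lie in the four open quadrants.

The rays from $h_O$ through these four vertices divide the plane into four convex sectors. Since $D$ is good for all spokes, those with label $a$ leave $h_O$ within two opposite sectors, and those with label $b$ within the other two. By general position, no spoke lies on one of the rays. This proves (iii). \qed
\end{proof}

The labeling $\lambda$ depends on a whole box, and different boxes may give different labelings. The point of (iii) is that it ties $\lambda$ to the drawing of a single copy of $T$. This will let us apply the theorem only to parts of constant size of a large template, which keeps the reduction polynomial.

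\section{The Large Angle Crossing Drawing Problem is NP-Hard}
\label{sec:np}

\begin{theorem}
\label{thm:main}
There is a constant $\delta>0$ such that, for every fixed $n_0$, it is $\NP$-hard to distinguish the following cases for a bipartite $3$-degenerate graph $G$ with $n\ge n_0$ vertices.
\begin{description}
\item[Yes:] For every $\alpha<\pi/2$, graph $G$ has an $\alpha$AC drawing with a $2$-layering.
\item[No:] Every drawing of $G$ has at least $n^{\delta}$ pairwise crossing edges.
\end{description}
\end{theorem}

We reduce from a version of $3$-SAT that is adapted to Theorem~\ref{thm:rigid}. A \emph{block formula} is a formula $\phi=\phi_1\wedge\dots\wedge\phi_\mu$ in conjunctive normal form, given together with its division into \emph{parts} $\phi_j$. Its variables are partitioned into \emph{blocks}. Each block has a \emph{type} in $\{1,2,3\}$, shared by its variables and their literals. Every clause consists of one literal of each type. A part \emph{uses} a block if it contains one of its variables.

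We call $\phi$ \emph{circularly unsatisfiable} if, for every choice of a circular order on each block, there is a part $\phi_j$ with the following property: every assignment that satisfies $\phi_j$ has more than four changes on some block used by $\phi_j$.

\begin{lemma}
\label{lem:formula}
There is a constant $m$ such that it is $\NP$-hard to distinguish satisfiable from circularly unsatisfiable block formulas, even if every block has at most $m$ variables and every part has at most $m$ clauses.
\end{lemma}

\begin{proof}
Take a system of $\mu$ constraints as in Property~\ref{prp:pcp}. For each of its variables $y$, introduce a group of Boolean variables $y_A$, one for each $A\subseteq\Sigma$. The \emph{code} of $\sigma\in\Sigma$ is the assignment in which $y_A$ is true exactly when $\sigma\in A$. Let the $j$-th constraint involve $y$ and $y'$. Consider the condition that their two groups carry the codes of a pair of values that satisfies this constraint. By the standard conversion, it is expressed by a formula $\psi_j$ of constant size with private, existentially quantified auxiliary variables and with three literals per clause, repetitions allowed. Each auxiliary variable forms a group of its own.

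Replace every Boolean variable $x$ by three copies $x^1,x^2,x^3$. The $r$-th copies of a group form a block of type $r$. Part $\phi_j$ contains the clauses of $\psi_j$, with the $r$-th literal of each clause taken on the $r$-th copy. For every $x$ in the groups of $y$ and $y'$, and every auxiliary $x$ of $\psi_j$, it also contains the six clauses that forbid the non-constant assignments to $(x^1,x^2,x^3)$. Blocks and parts have bounded size. If the system is satisfiable, so is $\phi$.

Suppose that $\phi$ is not circularly unsatisfiable. Fix circular orders for which every part has a satisfying assignment with at most four changes on each block that it uses. Let $L(y)$ be the set of values whose code has at most four changes on the type-$1$ block of $y$. Then every constraint on $y,y'$ is satisfied by some pair in $L(y)\times L(y')$.

We claim that $|L(y)|\le4$. Five values $\sigma_1,\dots,\sigma_5\in L(y)$ would have at most $20$ changes in total. These cut the circular order of the variables $y^1_A$ into at most $20$ arcs, on each of which $A\cap\{\sigma_1,\dots,\sigma_5\}$ is constant. But this intersection takes $32$ values, which proves the claim. Now choose the value of each variable $y$ that occurs in a constraint uniformly and independently from $L(y)$. Each constraint is satisfied with probability at least $1/16$. So the system is not in the second case of Property~\ref{prp:pcp}. \qed
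\end{proof}

Given a formula $\phi$ as in Lemma~\ref{lem:formula}, we build a template $T_\phi$ of dimension $d=9$. The coordinates are named $a_r,b_r,c_r$ for $r=1,2,3$, and these three are said to be of type $r$.

The \emph{variable gadget} of a block $\beta$ of type $r$ is an $(a_r,b_r,c_r)$-star. Its hub $h_\beta$ is adjacent to terminals $p_\beta$ and $q_\beta$ with labels $a_r$ and $b_r$. For each $x\in\beta$, it has a spoke $(h_\beta,u_x)$ and an edge $(u_x,t_x)$, where $t_x$ is a terminal with label $c_r$.

The \emph{clause gadget} of a clause $C$ has an inner vertex $z_C$, adjacent to three inner vertices $w_{C,1},w_{C,2},w_{C,3}$. Let $x\in\beta$ be the variable of type $r$ in $C$. We join $w_{C,r}$ to $u_x$. We also join it to $p_\beta$ if $x$ occurs positively in $C$, and to $q_\beta$ otherwise.

Let $T_j$ consist of the gadgets of the clauses of $\phi_j$ and of the blocks that $\phi_j$ uses. It has at most $\kappa=3m(2m+2)+9m$ edges. Let $S$ be given by Theorem~\ref{thm:rigid} for $d=9$ and $\kappa$, and let $\eta$ and $N_0$ be given by Property~\ref{prp:erdos} for $d=9$ and $S$. All of these are absolute constants. We set
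\[
N=\max\{N_0,\ n_0,\ |V(T_\phi)|,\ \mu^{\lceil 2/\eta\rceil}\},
\qquad G_\phi=T_\phi[N].
\]
Graph $G_\phi$ is constructed in polynomial time, and its number $n$ of vertices satisfies $n_0\le n\le N^{10}$. It is bipartite, with the copies of the vertices $h,w,t$ on one side and those of $p,q,u,z$ on the other. If we list the terminals first and then the copies of $h$, $u$, $w$ and $z$, in this order, each vertex has at most three earlier neighbors. So $G_\phi$ is $3$-degenerate.

\begin{lemma}
\label{lem:no}
Let $\delta_0=\eta/(20\kappa)$. If $\phi$ is circularly unsatisfiable, then no drawing of $G_\phi$ has a $k$-layering with $k\le n^{\delta_0}$.
\end{lemma}

\begin{proof}
Suppose that such a layered drawing exists, and put it in general position. For each $I\in[N]^9$, the order of the spokes around the hubs of copy $I$ defines a circular order on every block. Choose a part $\phi_{j(I)}$ that witnesses circular unsatisfiability for these orders. The \emph{record} of $I$ consists of the number $j(I)$ and of the layers of the edges $e_I$, for $e\in E(T_{j(I)})$. The number of possible records is at most
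\[
\mu k^{\kappa}\le N^{\eta/2}\cdot N^{10\delta_0\kappa}=N^{\eta}.
\]
By Property~\ref{prp:erdos}, all points of some $S$-box $B$ have the same record. Let $j$ be their common value of $j(I)$. For each edge $e$ of $T_j$, the edges $e_I$ with $I\in B$ lie in one layer, so $e$ is plane on $B$. Theorem~\ref{thm:rigid} gives a labeling $\lambda$ of $T_j$ and a point $O\in B$.

Let $x$ belong to a block $\beta$ of type $r$ used by $\phi_j$. The spoke $(h_\beta,u_x)$ has label $a_r$ or $b_r$. We set $x$ to true in the first case and to false in the second. By (iii), this assignment has at most four changes on every block used by $\phi_j$, in the circular orders of copy $O$. As $j(O)=j$, it falsifies some clause $C$ of $\phi_j$.

Let $x$ be the variable of type $r$ in $C$, and suppose that it occurs positively. Then $x$ is false, so the two labels at $u_x$ are $b_r$ and $c_r$. Edge $(u_x,w_{C,r})$ has one of these, whereas $(w_{C,r},p_\beta)$ has label $a_r$. Thus, $w_{C,r}$ already has two distinct labels of type $r$, and by (ii) the label of $(w_{C,r},z_C)$ is of type $r$. If $x$ occurs negatively, the same follows with $a_r$ and $b_r$ exchanged and $q_\beta$ in place of $p_\beta$. Hence, the three edges at $z_C$ have labels of three different types, which contradicts (ii). \qed
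\end{proof}

\begin{lemma}
\label{lem:yes}
If $\phi$ is satisfiable, then, for every $\alpha<\pi/2$, graph $G_\phi$ has an $\alpha$AC drawing with a $2$-layering.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. We declare each edge of $T_\phi$, together with all its copies, \emph{horizontal} or \emph{vertical}.
\begin{itemize}
\item The edges at each $p_\beta$ are horizontal, and those at each $q_\beta$ are vertical.
\item If $x$ is true, $(u_x,t_x)$ is vertical and all other edges at $u_x$ are horizontal. If $x$ is false, the two directions are exchanged.
\item In each clause $C$, choose a true literal. Let $w^*$ be its vertex $w_{C,r}$, and let $w',w''$ be the other two neighbors of $z_C$. The two edges at $w^*$ treated so far have the same direction. We give $(z_C,w^*)$ the other direction. Edge $(z_C,w')$ is horizontal and $(z_C,w'')$ is vertical.
\end{itemize}
All edges at a terminal have the same direction. A \emph{row} is a connected component of the graph formed by the inner vertices of $G_\phi$ and the horizontal edges between them. A \emph{column} is defined in the same way from the vertical edges. Each row or column lies within one copy of $T_\phi$, so we omit the index $I$. The copies of $u_x$ are called \emph{row apices} if $x$ is true, and \emph{column apices} if $x$ is false. A row apex forms a column by itself, and a column apex forms a row by itself. We need three facts. They also hold with the two directions exchanged, by the same arguments.
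\begin{enumerate}[(a)]
\item \emph{A row without row apices is a path, possibly a single vertex. Any other row is a tree that consists of one hub, some row apices adjacent to it, and disjoint paths, each attached by one end to one row apex.}

Indeed, the horizontal edges at $z_C$ form the path $w'z_C$ or $w'z_Cw^*$, in which only $w'$ can have further horizontal edges. Every other horizontal edge between inner vertices joins a row apex to its hub or to a vertex $w_{C,r}$. The latter is adjacent to only one vertex $u_x$.

\item \emph{Horizontal edges join a row to at most one terminal.}

If the row contains $h_\beta$, this terminal is $p_\beta$. If it is a column apex $u_x$, the terminal is $t_x$. Any other row is a path in which only one vertex, of the form $w_{C,r}$, can have a horizontal edge to a terminal.

\item \emph{Two inner vertices joined by a horizontal edge lie in different columns.}

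This is clear if one of them is a row apex. Otherwise, the edge is $(z_C,w)$ with $w\in\{w',w^*\}$. The only possible vertical edge from $w$ to an inner vertex leads to its neighbor $u_x$. If $w$ and $z_C$ shared a column, then, by (a) for columns, $w$ and $w''$ would be attached to column apices of the same hub. This is impossible, as their literals have different types.
\end{enumerate}

\noindent\emph{Orders and offsets.}
Order the columns so that those joined by vertical edges to the same terminal are consecutive, and the row apices come last. This is possible by (b), and because the terminal of a row apex is adjacent only to row apices. Order the rows in the symmetric way.

Within each row, number the vertices $0,1,2,\dots$ as follows, and let $Y'(v)$ be the number of $v$. A row without row apices is numbered along the path. In any other row, let $u_1,u_2,\dots$ be the row apices in the order of their columns. We number first the hub, then $u_1$, then the paths attached to $u_1$, then $u_2$ and its paths, and so on. Each path is numbered consecutively from one end to the other. Numbers $X'(v)$ are defined symmetrically within the columns.

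\medskip
\noindent\emph{Drawing one row.}
We now give abscissas to the columns, increasing in their order, and write $X(v)$ for the abscissa of the column of $v$. We claim that this can be done so that every row $R$ has the following property.
\begin{itemize}
\item[$(*)$] Placing each $v\in R$ at $(X(v),Y'(v))$ gives a crossing-free drawing of $R$. The leftward horizontal ray from any vertex that is not a row apex meets this drawing only at its origin.
\end{itemize}
Give arbitrary increasing abscissas to the columns that are not row apices. Once its row apices are removed, a row consists of strictly $y$-monotone paths in disjoint ranges of heights, so $(*)$ holds for what remains.

Now insert the row apices in the order of their columns. Let $u_i$ be the next one, and let $R$ be its row. The edges at $u_1,\dots,u_{i-1}$ lie below height $Y'(u_i)$ and, except at the hub itself, above the hub. Hence, the rightward horizontal rays from the neighbors of $u_i$ in $R$ meet the current drawing of $R$ and its leftward rays only at their origins. This drawing and the leftward rays lie in some half-plane $x\le x_0$. As $X(u_i)\to\infty$, the parts of the new edges in that half-plane converge to initial segments of the rightward rays. So $(*)$ is preserved if $X(u_i)$ is large enough. No other row is affected, and the claim follows. Symmetrically, we give ordinates $Y$ to the rows, so that every column, placed at the points $(X'(v),Y(v))$, satisfies $(*)$ with column apices and downward rays.

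\medskip
\noindent\emph{The final drawing.}
For a small $\varepsilon>0$, place each inner vertex $v$ at
\[
\bigl(X(v)+\varepsilon X'(v),\ Y(v)+\varepsilon Y'(v)\bigr).
\]
For a row with ordinate $Y_0$, the affine map $(x,y)\mapsto(x,(y-Y_0)/\varepsilon)$ sends its vertices to $(X(v)+\varepsilon X'(v),Y'(v))$. As $\varepsilon\to0$, this tends to the drawing in $(*)$. So, for small $\varepsilon$, each row is crossing-free and its leftward rays are unobstructed. Moreover, the rows lie in disjoint horizontal strips, in the chosen order. By (c), the directions of their edges tend to the horizontal. The symmetric statements hold for the columns. Fix $\varepsilon$ so that all of this holds and each edge drawn so far deviates from its declared direction by less than $\theta=(\pi/2-\alpha)/2$.

For a large $M$, place each terminal with horizontal edges at $(-M,Y_0)$, where $Y_0$ is the ordinate of some row joined to it. None of its neighbors is a row apex. As $M\to\infty$, its edges converge, within any bounded region, to the leftward rays from its neighbors. So, for large $M$, they cross no edge of a row, pass through no inner vertex, and deviate from the horizontal by less than $\theta$. Edges at the same terminal meet only there. Edges at two different such terminals lie in disjoint horizontal strips, because the rows joined to each terminal are consecutive. The terminals with vertical edges are placed symmetrically, at height $-M$, outside all these strips.

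We have obtained a drawing in which every crossing involves one horizontal and one vertical edge. The two directions form a $2$-layering, and each crossing angle exceeds $\pi/2-2\theta=\alpha$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $\gamma$ be as in Property~\ref{prp:foxpach}. Choose $\delta\in(0,1)$ so small that $2\gamma\delta\log(2\gamma/\delta)\le\delta_0$. We may assume that $n_0^{\delta}\ge2$. We reduce from the problem of Lemma~\ref{lem:formula} by mapping $\phi$ to $G_\phi$. If $\phi$ is satisfiable, Lemma~\ref{lem:yes} gives the Yes case.

Let $\phi$ be circularly unsatisfiable, and suppose that some drawing of $G_\phi$ has no $k=\lceil n^{\delta}\rceil$ pairwise crossing edges. Shorten its edges slightly, so that two of them intersect exactly when they crossed. Add isolated segments until there are $n^2$ segments. Since $\delta\log n\le\log k\le2\delta\log n$, Property~\ref{prp:foxpach} yields a layering with at most
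\[
(2\gamma/\delta)^{2\gamma\delta\log n}=n^{2\gamma\delta\log(2\gamma/\delta)}\le n^{\delta_0}
\]
layers. This contradicts Lemma~\ref{lem:no}, so we are in the No case. \qed
\end{proof}

\begin{theorem}
\label{thm:consequences}
The following problems are $\NP$-hard, even for bipartite $3$-degenerate graphs.
\begin{enumerate}[(i)]
\item For any fixed $\alpha\in(0,\pi/2)$, deciding whether a graph has an $\alpha$AC drawing.
\item Approximating the crossing resolution, or the geometric thickness, of an $n$-vertex graph within a factor of $n^{\delta/2}$.
\item For any fixed $k\ge3$, deciding whether a graph has a straight-line drawing without $k$ pairwise crossing edges.
\end{enumerate}
\end{theorem}

\begin{proof}
In the Yes case of Theorem~\ref{thm:main}, there is an $\alpha$AC drawing without three pairwise crossing edges, the crossing resolution is $\pi/2$, and the geometric thickness is at most $2$. In the No case, by Property~\ref{prp:angle}, the crossing resolution is at most $\pi/n^{\delta}$ and the geometric thickness is at least $n^{\delta}$. For (i), choose $n_0$ with $n_0^\delta>\pi/\alpha$. For (ii), both gaps are at least $n^\delta/2$, which exceeds $n^{\delta/2}$ if $n_0^\delta>4$. For (iii), choose $n_0$ with $n_0^\delta\ge k$. \qed
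\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Together with the result of Argyriou et al.~\cite{ABS12} for right angles, Theorem~\ref{thm:consequences} shows that the $\alpha$AC drawing problem is $\NP$-hard throughout the range $0<\alpha\le\pi/2$. Placing the vertices on a regular $n$-gon gives crossing angles of at least $\pi/n$. Hence, unless $\mathcal{P}=\NP$, the best polynomial-time approximation ratio for crossing resolution lies between $n^{\delta/2}$ and $n/2$. Our $\delta$ comes from Ramsey-type theorems and is extremely small. What is the right exponent?

Schaefer~\cite{S23} asked whether the problem remains $\exists\mathbb{R}$-hard under a fixed relaxation of the right angle. We have proved $\NP$-hardness only, so that question is still open. Finally, our terminals have large degree, and we do not know whether a similar gap holds for graphs of bounded degree.

\end{document}
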